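\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\PN}{\mathcal P_N}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\title{Symmetry breaking in the Riesz inequality for polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal interaction energies with a radially nonincreasing kernel, defined over polygons with fixed area and at most $N$ sides. The regular polygon is known to be a maximizer for every kernel if $N=3,4$. B.~Bogosel, D.~Bucur and I.~Fragal\`a proved that this fails for even $N\geq6$, leaving the odd case open. We show that it fails, even locally, for every $N\geq6$. When the kernel is the characteristic function of a fixed disk, we compute the maximal energy up to $o(N^{-5})$ and find that the optimality of the regular polygon is governed by an arithmetic condition. For all but countably many radii in the relevant range, the regular $N$-gon is the unique maximizer for infinitely many $N$, but the values of $N$ for which it is a maximizer have density zero.
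\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\PN$ be the class of simple polygons in $\R^2$, not necessarily convex, with area $\pi$ and at most $N$ sides, and let $P_N\in\PN$ be the regular $N$-gon. In \cite{BCT22,BBF24} the following problem is studied:
\begin{equation}\label{eq:max}
\sup\bigl\{\J_K(P)\,:\,P\in\PN\bigr\},\qquad \J_K(E):=\int_E\int_E K(|x-y|)\dd x\dd y,
\end{equation}
where $K\geq0$ is nonincreasing. Without the constraint on the sides, the Riesz rearrangement inequality says that the unit disk $B$ is a maximizer for every $K$. We say that the \emph{polygonal Riesz inequality} holds for $N$ if $P_N$ solves \eqref{eq:max} for every $K$. By the layer-cake formula the basic kernels are $K=\chi_{[0,r)}$. We denote the corresponding energy by $\J_r$. Up to an additive constant, $-\J_r$ is the nonlocal $r$-perimeter.

Bonacini, Cristoferi and Topaloglu \cite{BCT22} proved the polygonal Riesz inequality for $N=3,4$ and conjectured it for all $N$. Bogosel, Bucur and Fragal\`a \cite{BBF24} showed that $P_N$ is optimal for $\J_r$ when $r$ is small, at least among convex polygons, and that \emph{it is not optimal if $N\geq6$ is even and $r$ is close to its diameter}. Their counterexample rests on the fact that, for such $N$, the regular polygon does not have the least diameter at given area. For odd $N$ it does, by a theorem of Reinhardt \cite{Rei22}, so that this obstruction disappears. Two questions were thus left open: whether the inequality holds for odd $N\geq5$, and for which radii $P_N$ maximizes $\J_r$.

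For the local analogues of \eqref{eq:max} symmetry prevails. The conjectures of P\'olya and Szeg\H{o} on the first Dirichlet eigenvalue and on the torsional rigidity of polygons have recently been proved in \cite{Wang26,Li26,BBF26}, after the case of the eigenvalue of convex polygons with many sides was settled in \cite{CGHL26}.

\medskip

In this paper we show that for \eqref{eq:max} \emph{symmetry breaking is the rule}. Our first result answers the first question in the negative, for every odd $N\geq 7$. Local maximality is understood with respect to small displacements of the vertices.

\begin{theorem}\label{thm:odd}
For every $N\geq6$ there is $r>0$ such that $P_N$ is not a local maximizer of $\J_r$ in $\PN$. If $N$ is odd, one can take $r=2h_N\cos\frac{\pi}{2N}$, where $h_N$ is the inradius of $P_N$. Moreover, for every $N\geq6$ there is a smooth positive kernel $K$ with $K'<0$ such that $P_N$ is not a local maximizer of $\J_K$.
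\end{theorem}

We then turn to the second question, for fixed $r\in(0,2)$ and large $N$. We set
\begin{equation}\label{eq:par}
r=2\sin\frac\omega2,\quad \omega\in(0,\pi),\qquad \theta:=\frac{\omega}{2\pi},\qquad \delta:=\frac{2\pi}{N},\qquad \D(E):=\J_r(B)-\J_r(E).
\end{equation}
Thus a chord of $\partial B$ of length $r$ subtends $N\theta$ sides of $P_N$. Let $\T:=\R/2\pi\Z$, let $\nz{\cdot}$ be the distance to the nearest integer, and let $\beta_n$ be the $1$-periodic extension of the $n$-th Bernoulli polynomial. The function $\beta_5$, which equals $t^5-\frac52t^4+\frac53t^3-\frac16t$ on $[0,1]$, has exactly two critical points in each period. Its minimum is nondegenerate and is attained at
\[
t_*:=\frac12-\sqrt{\frac14-\frac1{\sqrt{30}}}=0.2403\ldots
\]
Finally, we define
\begin{equation}\label{eq:sigma}
\sigma(\theta):=\inf\biggl\{\frac1{2\pi}\int_\T\beta_5\bigl(H(\varphi+\omega)-H(\varphi)\bigr)\dd\varphi\,:\,H:\T\to\R/\Z\text{ measurable}\biggr\}.
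\end{equation}
Choosing $H(\varphi)=k\varphi/2\pi$ gives $\beta_5(t_*)\leq\sigma(\theta)\leq\inf_{k\in\Z}\beta_5(k\theta)$. In particular $\sigma(\theta)=\beta_5(t_*)$ if $\theta$ is irrational. The following is our main result.

\begin{theorem}\label{thm:main}
Let $r\in(0,2)$. Then, as $N\to\infty$,
\begin{align}
\D(P_N)&=\frac{\pi\sin\omega}{180}\,\delta^4+\frac{\pi}{30}\,\beta_5(N\theta)\,\delta^5+O(\delta^6),\label{eq:regular}\\
\inf_{P\in\PN}\D(P)&=\frac{\pi\sin\omega}{180}\,\delta^4+\frac{\pi}{30}\,\sigma(\theta)\,\delta^5+o(\delta^5).\label{eq:optimal}
\end{align}
Moreover, there are $c_*>0$ and $N_*$, uniform for $r$ in compact subsets of $(0,2)$, such that if
\begin{equation}\label{eq:window}
N\geq N_*\qquad\text{and}\qquad\nz{N\theta-t_*}\leq c_*N^{-1/4},
\end{equation}
then $P_N$ is the unique maximizer of $\J_r$ in $\PN$, up to rigid motions.
\end{theorem}

\begin{corollary}\label{cor:main}
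Let $\mathcal S$ be the set of pairs $(N,r)$, $r\in(0,2)$, such that $P_N$ maximizes $\J_r$ in $\PN$.
\begin{enumerate}
\item If $\theta$ is irrational, the set $\{N:(N,r)\in\mathcal S\}$ is infinite and has density zero. Along this set, $\nz{N\theta-t_*}\to0$.
\item If $\theta$ is rational with denominator $q$, all large $N$ with $(N,r)\in\mathcal S$ lie in at most two residue classes modulo $q$.
\item The measure of $\{r:(N,r)\in\mathcal S\}$ tends to zero as $N\to\infty$. Yet this set meets any given subinterval of $(0,2)$ for all large $N$.
\end{enumerate}
\end{corollary}

In particular, no single threshold in $r$ separates symmetry from symmetry breaking.

Our strategy is taken from the analysis of the ball for attractive-repulsive energies by Bonacini, Cristoferi and Topaloglu \cite{BCT24}, which in turn builds on \cite{Fug89,Chr17,FP20}. One diagonalizes the second variation at the ball, proves a Fuglede-type expansion which only requires the perturbation to be small in $L^\infty$, and passes to general sets by moving mass along rays. The first point matters here because $P_N$ is a perturbation of $B$ with frequencies in $N\Z$. For power-law kernels the eigenvalues of the second variation are eventually regular in the frequency $k$, whereas for $\J_r$ they equal $2\sin\omega-2\sin(k\omega)/k$ and oscillate. Modulating the spacing of the vertices shifts the frequencies of the perturbation. This costs $O(\delta^6)$ and can gain an amount of order $\delta^5$. The slowest such modulation is the perturbation used for Theorem~\ref{thm:odd}.

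\begin{remark}
We do not decide whether the polygonal Riesz inequality holds for $N=5$, which is now the only remaining value. Our counterexamples also say nothing about the particular kernels $|x|^{-\alpha}$.
\end{remark}

\medskip\noindent\textbf{Structure of the paper.}
Theorem~\ref{thm:odd} is proved in Section~\ref{sec:instability}, with an explicit estimate deferred to Appendix~\ref{sec:appendix}. Section~\ref{sec:fuglede} contains the expansion of the energy around the disk. In Section~\ref{sec:energy} we reduce \eqref{eq:max} to a problem for $N$ points on the circle and obtain \eqref{eq:regular} and \eqref{eq:optimal}. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are completed in Section~\ref{sec:optimality}.

\section{Instability of the regular polygon}\label{sec:instability}

In this section we rescale the regular polygon $P$ to have inradius $1$. In complex notation its sides are $S_j=\{(1+is)\nu_j:|s|\leq b\}$, where $\nu_j:=e^{ij\delta}$, $b:=\tan\frac\delta2$, $j\in\Z/N\Z$.

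\subsection{The second variation}
General formulas for the Hessian of $\J_K$ on polygons are given in \cite{BBF24}. We need only one direction, for which we derive a closed expression. Let $P_t$ be obtained by replacing the line containing $S_j$ with
\[
\bigl\{(1+n+is)\nu_j\,:\,n=ts\cos(j\delta)+\eta(t),\ s\in\R\bigr\},
\]
where $\eta(t)=O(t^2)$ is chosen so that $|P_t|=|P|$.

We describe a pair of points on $S_0$ and $S_j$, with parameters $s$ and $s'$, by $s'-s=2bu$ and $s'+s=2bv$. Then $(u,v)$ ranges over $\Diamond:=\{|u|+|v|\leq1\}$, and the distance $d_j$ between the two points satisfies
\begin{equation}\label{eq:dist}
\tfrac14d_j^2=\bigl(\sin\tfrac{j\delta}2+bu\cos\tfrac{j\delta}2\bigr)^2+b^2v^2\sin^2\tfrac{j\delta}2 .
\end{equation}
We also set $\Lambda_j(u):=u\,(\cot\delta\,\sin j\delta+u\cos j\delta)$.

\begin{proposition}\label{prop:second}
Let $K$ be bounded, with at most one point of discontinuity. Then
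\begin{equation}\label{eq:second}
\J_K(P_t)-\J_K(P)=-2Nb^4t^2\sum_{j=0}^{N-1}\iint_\Diamond K(d_j)\,\Lambda_j\dd u\dd v+o(t^2).
\end{equation}
\end{proposition}

\begin{proof}
The potential $U(x):=\int_PK(|x-y|)\dd y$ is of class $C^1$, with $\nabla U(x)=-\sum_j\nu_j\int_{S_j}K(|x-y|)\dd\mathcal H^1_y$. Write $U(s)$ for its restriction to $S_0$, which is even, and $\bar U$ for the mean of $U(s)$. With $f_t:=\chi_{P_t}-\chi_P$,
\[
\J_K(P_t)-\J_K(P)=2\int f_t\,(U-\bar U)+\iint K(|x-y|)f_t(x)f_t(y)\dd x\dd y.
\]
The function $f_t$ consists of signed strips over the sides and of signed regions of diameter $O(t)$ at the vertices. If the two sides at a vertex are displaced there by $n_-$ and $n_+$, the signed area of this region is, to leading order,
\[
\frac{2n_-n_+-(n_-^2+n_+^2)\cos\delta}{2\sin\delta}.
\]
Here $n_-=tb\cos j\delta$ and $n_+=-tb\cos(j+1)\delta$. Since $\sum_k\cos(k\delta)\cos((k+j)\delta)=\frac N2\cos j\delta$, these areas add up to $-Nb^2t^2\cot\delta+o(t^2)$. On the strips we expand $U$ to first order in the normal direction and use that $U(s)-\bar U$ is orthogonal to $1$ and $s$. In the double integral we pass to the limit in $f_t/t$; this is allowed because the pairs of boundary points at a given distance form a null set. We obtain $\J_K(P_t)-\J_K(P)=\frac N2qt^2+o(t^2)$, where
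\[
q=\int_{-b}^bs^2\,\partial_\nu U\dd s+4b^2\cot\delta\,\bigl(\bar U-U(b)\bigr)+\sum_j\cos j\delta\iint K(d_j)\,ss'\dd s\dd s'.
\]
On $S_0$ we have
\[
\partial_\nu U=-\sum_j\cos j\delta\int K(d_j)\dd s',\qquad U'(s)=-\sum_j\sin j\delta\int K(d_j)\dd s',
\]
and $2b(\bar U-U(b))=-\int sU'(s)\dd s$. As $d_j$ is invariant under $(s,s')\mapsto(-s',-s)$, it follows that
\[
q=-\sum_j\iint K(d_j)\Bigl[b\cot\delta\,\sin j\delta\,(s'-s)+\tfrac12\cos j\delta\,(s'-s)^2\Bigr]\dd s\dd s'.
\]
Since $\mathrm ds\dd s'=2b^2\dd u\dd v$, this is \eqref{eq:second}.
\end{proof}

\subsection{The unstable radii}
The sum in \eqref{eq:second} vanishes for $K\equiv1$. Hence $P$ is not a local maximizer of $\J_r$ as soon as
\begin{equation}\label{eq:unstable}
\sum_{j=0}^{N-1}Z_j(r)>0,\qquad\text{where}\quad Z_j(r):=\iint_{\Diamond\cap\{d_j\geq r\}}\Lambda_j\dd u\dd v=Z_{N-j}(r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
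For odd $N\geq7$ and $r=2\cos\frac\pi{2N}$, inequality \eqref{eq:unstable} is proved in Lemma~\ref{lem:appendix}.

Let $N\geq6$ be even and $r=\operatorname{diam}P-\e$, with $\e>0$ small. Only $j=\frac N2$ and $j=\frac N2\pm1$ contribute. For $j=\frac N2$ we have $\Lambda_j=-u^2$, and the region of integration lies in $\{|v|\geq1-C\e\}$. So $Z_j=O(\e^4)$. For $j=\frac N2-1$ we have $\Lambda_j=u(1-u)\cos\delta$, and the region lies in $\{u>0\}$ and contains $\Diamond\cap\{u\geq1-c\e\}$. So $Z_j\geq c\e^3$, and \eqref{eq:unstable} holds.

Finally, $\chi_{[0,r)}$ is a bounded pointwise limit, away from $r$, of smooth positive kernels with negative derivative. The sum in \eqref{eq:second} passes to the limit, which gives the last assertion.
\end{proof}

\section{A Fuglede-type expansion around the disk}\label{sec:fuglede}

From now on $r\in(0,2)$ is fixed and $\lambda:=2\sin\omega$. The constants $c,C,\ldots$ can be chosen uniformly for $r$ in compact subsets of $(0,2)$. We describe the point $\rho e^{i\varphi}$ by the coordinates $(\varphi,s)$, where $s:=\frac12(\rho^2-1)$, so that the area element is $\mathrm d\varphi\dd s$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\T)$.

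The potential $\psi(x):=|B\cap B_r(x)|$ of the disk is radial and nonincreasing. It is smooth near $\partial B$, where its radial derivative is $-\int_{-\omega}^\omega\cos\varphi\dd\varphi=-\lambda$. Hence $V:=2(\psi|_{\partial B}-\psi)$ has the sign of $s$, and
\begin{equation}\label{eq:V}
V(s)=2\lambda s+O(s^2),\qquad |V(s)|\geq c\min\{1,|s|\}.
\end{equation}
If $|E|=\pi$ and $f:=\chi_E-\chi_B$, then $f$ also has the sign of $s$, and
\begin{equation}\label{eq:identity}
\D(E)=\int fV-\iint_{|x-y|<r}f(x)f(y)\dd x\dd y.
\end{equation}
By the implicit function theorem, two points $(\varphi,s)$ and $(\varphi',s')$ close to $\partial B$ are at distance less than $r$ if and only if
\begin{equation}\label{eq:Omega}
\operatorname{dist}_\T(\varphi,\varphi')<\Omega(s,s'),
\end{equation}
where $\Omega$ is smooth and $\Omega(0,0)=\omega$. This leads to the quadratic form
\[
\Q(w):=\lambda\|w\|^2-\langle\A w,w\rangle,\qquad \A w(\varphi):=\int_{\varphi-\omega}^{\varphi+\omega}w .
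\]
The eigenvalue of $\A$ at the frequency $k\neq0$ is $2\sin(k\omega)/k$. It is smaller than $\lambda$ for $|k|\geq2$ and tends to zero. Therefore, for real $w$,
\begin{equation}\label{eq:gap}
\Q(w)\geq c\|w\|^2-C\bigl(|\hat w(0)|^2+|\hat w(1)|^2\bigr).
\end{equation}

\begin{proposition}\label{prop:fuglede}
Let $|E|=\pi$, $f=\chi_E-\chi_B$, and let $\e>0$ be sufficiently small. Set
\begin{gather*}
w(\varphi):=\int_{-\e}^\e f\dd s,\qquad \zeta(\varphi):=\int_{-\e}^\e|\chi_E-\chi_{\{s<w(\varphi)\}}|\dd s,\\
m:=\int_{\{|s|>\e\}}|f|,\qquad g:=\int|f|\min\{1,|s|\}.
\end{gather*}
There is $c_1>0$ such that, if $|E\triangle B|\leq c_1\e$, then
\begin{equation}\label{eq:fuglede-lower}
\D(E)\geq\Q(w)+c\|\zeta\|^2+c\,\e m-C\e g.
\end{equation}
Furthermore, if $E=\{s<w(\varphi)\}$ is nearly spherical, that is, $\|w\|_\infty$ is small, then
\begin{equation}\label{eq:fuglede}
\D(E)=\Q(w)+O(\|w\|_\infty^3).
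\end{equation}
\end{proposition}

\begin{proof}
Let $f_1:=f\chi_{\{|s|\leq\e\}}$. The remainder $f-f_1$ contributes at least $c\e m$ to the first term in \eqref{eq:identity}, and at most $2m|E\triangle B|$ in absolute value to the second. Its net contribution is at least $\frac12c\e m$ if $c_1$ is small.

By \eqref{eq:V}, $\int f_1V=2\lambda\int f_1s+O(\e g)$. On each ray,
\[
\int f_1\,s\dd s-\frac{w^2}2=\int_{-\e}^\e\bigl(\chi_E-\chi_{\{s<w\}}\bigr)(s-w)\dd s\geq\frac{\zeta^2}4 .
\]
Indeed, the second integrand is nonnegative, and the integral of $|s-w|$ over a set of length $\zeta$ is at least $\zeta^2/4$. For the same reason $a(\varphi):=\int|f_1|\dd s$ satisfies $\|a\|^2\leq4g$.

Replacing $\Omega$ by $\omega$ in \eqref{eq:Omega} only affects pairs with $|\operatorname{dist}_\T(\varphi,\varphi')-\omega|\leq C\e$. So the double integral of $f_1$ equals $\langle\A w,w\rangle+O(\e\|a\|^2)$. This proves \eqref{eq:fuglede-lower}. For \eqref{eq:fuglede} we repeat the computation with $\e=\|w\|_\infty$, in which case $m=0$, $\zeta=0$ and $g\leq C\e^2$.
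\end{proof}

To place a competitor near the disk we use the following theorem of Christ \cite{Chr17}, in the form given by Frank and Lieb \cite{FL19,FL21}.

\begin{theorem}\label{thm:christ}
For $r$ in a compact subset of $(0,2)$ there is $c>0$ such that $\D(E)\geq c\inf_y|E\triangle(B+y)|^2$ for every measurable $E\subset\R^2$ with $|E|=\pi$.
\end{theorem}

\section{The optimal energy}\label{sec:energy}

\subsection{A problem on the circle}
Consider a partition $\varphi_0<\dots<\varphi_N=\varphi_0+2\pi$, extended periodically. Let $I_j:=(\varphi_j,\varphi_{j+1})$ have length $\ell_j=\kappa_j\delta$ and midpoint $\gamma_j$, and let $\kappa$ be the function equal to $\kappa_j$ on $I_j$. We measure the distance from the uniform partition by $X:=\sum_j(\kappa_j-1)^2$ and by
\begin{equation}\label{eq:excess}
\E:=\sum_j\ell_j^5-2\pi\delta^4=\sum_j(\ell_j-\delta)^2\bigl(\ell_j^3+2\ell_j^2\delta+3\ell_j\delta^2+4\delta^3\bigr)\geq4\delta^5X.
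\end{equation}
Let $\Theta$ be the piecewise affine function with $\Theta(\varphi_j)=j$. The function
\[
t(\varphi):=\Theta(\varphi+\omega)-\Theta(\varphi)
\]
counts the arcs subtended by a chord of length $r$. It is periodic, with mean $N\theta$.

For an arc $I$ with length $\ell$ and midpoint $\gamma$, set $p_I(\varphi):=\frac12(\varphi-\gamma)^2-\frac{\ell^2}{24}$ on $I$. Then $\int_Ip_I=0$ and $\int_Ip_I^2=\ell^5/720$. The \emph{profile} $p$ of the partition is the function equal to $p_{I_j}$ on $I_j$. The profile and its periodic primitive $\Pi$ are given by
\[
p=\tfrac12\delta^2\kappa^2\beta_2(\Theta),\qquad \Pi=\tfrac16\delta^3\kappa^3\beta_3(\Theta).
\]
Since $\A p=\Pi(\cdot+\omega)-\Pi(\cdot-\omega)$, we have
\begin{equation}\label{eq:Pi}
\|\A p\|^2+|\hat p(1)|^2\leq C\|\Pi\|^2\leq C\sum_j\ell_j^7,
\end{equation}
while
\begin{equation}\label{eq:Qp}
\Q(p)=\frac{\pi\sin\omega}{180}\,\delta^4+\frac{\lambda}{720}\,\E-\langle\A p,p\rangle .
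\end{equation}

\begin{lemma}\label{lem:circle}
If $\kappa\leq L$, then
\[
\Bigl|\langle\A p,p\rangle+\frac{\delta^5}{60}\int_\T\beta_5(t(\varphi))\dd\varphi\Bigr|\leq C_L\,\delta^{11/2}\sqrt X .
\]
\end{lemma}

\begin{proof}
Let a subscript $+$ denote evaluation at $\varphi+\omega$. We have $\|1/\kappa-1\|_{L^1}=\sum_j|\ell_j-\delta|\leq\sqrt{2\pi\delta X}$, and $\|\kappa-1\|_{L^1}$ is at most $L$ times as large. Integrating by parts,
\[
\langle\A p,p\rangle=2\int p\,\Pi_+=\frac{\delta^5}6\int\beta_2(\Theta)\,\beta_3(\Theta_+)\dd\varphi+O\bigl(\delta^5\sqrt{\delta X}\bigr).
\]
We insert the series $\beta_n(x)=-n!\sum_{k\neq0}(2\pi ik)^{-n}e^{2\pi ikx}$, with indices $k$ and $l$ for the two factors. The terms with $k+l=0$ add up to $-\frac1{10}\int\beta_5(t(\varphi))\dd\varphi$.

If $k+l\neq0$, let $\Phi:=k\Theta+l\Theta_+$. Then $\int e^{2\pi i\Phi}\Phi'\dd\varphi=0$ and $\delta\Phi'=k/\kappa+l/\kappa_+$. Hence
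\[
\Bigl|\int e^{2\pi i\Phi}\dd\varphi\Bigr|\leq\frac{|k|+|l|}{|k+l|}\,\|1/\kappa-1\|_{L^1}\leq3|l|\sqrt{2\pi\delta X}.
\]
This bound is summable against $|k|^{-2}|l|^{-3}$.
\end{proof}

\subsection{Inscribed polygons}

\begin{proposition}\label{prop:upper}
Let $h:\T\to\R$ be smooth. For large $N$ there is a convex polygon $P^h\in\PN$, with $P^0=P_N$, such that
\[
\D(P^h)=\frac{\pi\sin\omega}{180}\,\delta^4+\frac{\delta^5}{60}\int_\T\beta_5\bigl(N\theta+h(\varphi+\omega)-h(\varphi)\bigr)\dd\varphi+O_h(\delta^6).
\]
In particular, \eqref{eq:regular} holds.
\end{proposition}

\begin{proof}
Define $\varphi_j$ by $\varphi_j/\delta+h(\varphi_j)=j$. Then $\kappa_j=1+O(\delta)$, so that $X=O(\delta)$ and $\E=O(\delta^6)$. Also $\Theta(\varphi)=\varphi/\delta+h(\varphi)+O(\delta)$.

Let $P^h$ have the vertices $Re^{i\varphi_j}$, where $R^2=1+\delta^2/6+O(\delta^3)$ is fixed by the area constraint. Then $P^h=\{s<w\}$, and on $I_j$
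\[
w=\frac12\biggl(\frac{R^2\cos^2(\ell_j/2)}{\cos^2(\varphi-\gamma_j)}-1\biggr)=p+\Bigl(\frac{R^2-1}2-\frac{\ell_j^2}{12}\Bigr)+O(\delta^4).
\]
The term in parentheses on the right is $O(\delta^3)$. It is constant on each arc, hence orthogonal to $p$. Since $\|\A p\|=O(\delta^3)$ by \eqref{eq:Pi}, we get $\Q(w)=\Q(p)+O(\delta^6)$. The conclusion follows from \eqref{eq:fuglede}, \eqref{eq:Qp} and Lemma~\ref{lem:circle}.
\end{proof}

\subsection{General polygons}
A polygon close to $B$ in measure may have thin spikes and cracks. The next two lemmas control their effect.

Let $P$ be a polygon, and let $I$ be an open arc of length $\ell\leq\ell_0$, with $\ell_0$ a small absolute constant. Assume that the open sector $\Sigma_I$ over $I$ contains no vertex of $P$. The sides meeting $\Sigma_I$ cross it from one edge to the other. They divide it into convex \emph{layers}, ordered along the rays, each contained in $P$ or disjoint from it. Let $\Delta_I$ be the isosceles triangle of area $\ell/2$ cut from $\Sigma_I$. Its base is a graph $s=p_I+O(\ell^4)$.

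\begin{lemma}\label{lem:side}
There is $c_2>0$ such that, if $0<\eta\leq\frac14$ and $|(P\cap\Sigma_I)\triangle\Delta_I|\leq c_2\eta\ell$, then some side of $P$ crosses $\Sigma_I$ within the closure $W$ of the trapezoid $(1+\eta)\Delta_I\setminus(1-\eta)\Delta_I$.
\end{lemma}

\begin{proof}
Let $y$ be the affine function which vanishes on the base of $\Delta_I$ and equals $1$ and $-1$ on the outer and inner bases of $W$. Suppose that no such side exists, and let $Q_0$ be the first layer containing a point with $y>1$. If $Q_0$ is not the innermost layer, its inner boundary lies in $\{y\leq1\}$. It must then reach $\{y<-1\}$, and so it lies below a diagonal of $W$. In both cases $Q_0$ and the subsequent layers cover a subset of $W\cap\Delta_I$ of area at least $c\eta\ell$.

Each of these layers $Q$ reaches $\{y>1\}$. If $Q$ meets $W$, the homothety of ratio $\frac12$ centred at a point of $\overline Q\cap\{y=1\}$ shows that $|Q\cap W|\leq4|Q\setminus\Delta_I|$. We use this bound for the layers contained in $P$, and obtain
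\[
c\eta\ell\leq4|(P\cap\Sigma_I)\setminus\Delta_I|+|\Delta_I\setminus P|.
\]
This is a contradiction if $c_2$ is small.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $f=\chi_P-\chi_B$ and $g_I:=\int_{\Sigma_I}|f|\min\{1,|s|\}$. Then
\begin{equation}\label{eq:arc}
\Bigl|\int_{\Sigma_I}p_If-\frac{\ell^5}{720}\Bigr|\leq C\ell^2(\ell^5+g_I)\qquad\text{and}\qquad\ell^5\leq Cg_I .
\end{equation}
\end{lemma}

\begin{proof}
For every $a\in(0,1]$, splitting the integral at $|s|=a$ gives
\begin{equation}\label{eq:split}
\int_{\Sigma_I}|f|\leq2a\ell+g_I/a .
\end{equation}
Let $c_3>0$ be a small constant. If $g_I\geq c_3\ell$, both estimates follow by taking $a=1$.

Otherwise \eqref{eq:split} with $a=\sqrt{c_3}$ allows us to apply Lemma~\ref{lem:side} with $\eta=\frac14$. So a side crosses $\Sigma_I$ within $B_2\setminus B_{1/2}$. Every layer $Q$ meeting $B_{1/2}$ is then contained in $B_2$, and a homothety of ratio $\frac1{16}$ gives $|Q|\leq256\,|Q\cap B_{3/4}|$. Let $\tilde P$ be the union of $P\cap\Sigma_I$ and all these layers. Then $|\tilde P\setminus P|\leq Cg_I$, and $\tilde P$ contains $B_{1/2}\cap\Sigma_I$ up to a null set.

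For $\varphi\in I$ define
\[
v(\varphi):=\int_0^\infty(\chi_{\tilde P}-\chi_B)(\rho e^{i\varphi})\,\frac{\mathrm d\rho}{\rho^2}.
\]
Since $\mathrm ds=\rho\dd\rho$ and $|\rho^{-3}-1|\leq C\min\{1,|s|\}$ for $\rho\geq\frac12$, we have
\begin{equation}\label{eq:v}
\int_I\Bigl|v-\int f\dd s\Bigr|\dd\varphi\leq Cg_I .
\end{equation}
On the other hand $v=1+\sum_k\pm1/\rho_k$, where the $\rho_k(\varphi)$ are polar equations of straight lines. Hence
\[
v=1-A\cos(\varphi-\gamma)-A'\sin(\varphi-\gamma)
\]
for some constants $A$, $A'$. By \eqref{eq:v} and \eqref{eq:split} with $a=\ell^2$, we have $|\int_Iv|\leq C(\ell^3+g_I/\ell^2)$. Thus $|A-1|\leq C(\ell^2+g_I/\ell^3)$. Moreover
\[
\int_Ip_Iv=A\int_Ip_I\bigl(1-\cos(\varphi-\gamma)\bigr)\dd\varphi=A\Bigl(\frac{\ell^5}{720}+O(\ell^7)\Bigr).
\]
Together with \eqref{eq:v} and $|p_I|\leq\ell^2/12$, this proves the first estimate. The second follows from the first and from \eqref{eq:split} with $a=\ell^2/240$, provided $\ell_0$ is small.
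\end{proof}

We now fix
\[
\e:=\delta^{31/20}.
\]
We only use that $\delta^{8/5}\ll\e\ll\delta^{3/2}$.

\begin{proposition}\label{prop:lower}
Let $N$ be large and let $P\in\PN$ satisfy $\D(P)\leq\D(P_N)$. After a translation of $P$, there is a partition into $N$ arcs whose endpoints include the directions of all the nonzero vertices, and for which
\begin{equation}\label{eq:lower}
\begin{split}
\D(P)\geq{}&\frac{\pi\sin\omega}{180}\,\delta^4+\frac{\delta^5}{60}\int_\T\beta_5(t(\varphi))\dd\varphi\\
&+c\bigl(\delta^5X+\|w-p\|^2+\|\zeta\|^2+\e m\bigr)-C\e\delta^4 .
\end{split}
\end{equation}
Here $w,\zeta,m$ are as in Proposition~\ref{prop:fuglede}. If $m=0$, the barycenter of $P$ is the origin.
\end{proposition}

\begin{proof}
\textit{Step 1: centering.}
By \eqref{eq:regular} and Theorem~\ref{thm:christ}, $|P\triangle(B+y)|\leq C\delta^2$ for some $y$. We place the origin at the barycenter of $P\cap B_2(y)$. Then $|y|\leq C\delta^2$, and so $|P\triangle B|\leq C\delta^2$. From \eqref{eq:V} and \eqref{eq:identity} we deduce
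\[
g\leq C\delta^4,\qquad m\leq C\delta^4/\e=o(\e).
\]
The constraints on the area and on the barycenter give $|\hat w(0)|+|\hat w(1)|\leq C(m+g)$.

\medskip\noindent\textit{Step 2: reduction to the profile.}
Take the directions of the nonzero vertices and, if there are fewer than $N$, add arbitrary ones. We apply the second estimate in \eqref{eq:arc} to each $I_j$, or to a subarc of length $\ell_0$ if $I_j$ is longer. This gives
\[
\max_j\ell_j\leq C\delta^{4/5},\qquad\sum_j\ell_j^5\leq C\delta^4,\qquad\sum_j\ell_j^7\leq C\delta^{28/5}.
\]
Let $z:=w-p$. Summing the first estimate in \eqref{eq:arc} over $j$, we obtain $|\langle p,z\rangle|\leq C\delta^{8/5}(\delta^4+m)$. By \eqref{eq:gap}, \eqref{eq:Pi} and Young's inequality,
\begin{align*}
\Q(w)&=\Q(p)+\Q(z)+2\lambda\langle p,z\rangle-2\langle\A p,z\rangle\\
&\geq\Q(p)+c\|z\|^2-C\bigl(\delta^{28/5}+\delta^{8/5}m+m^2\bigr).
\end{align*}
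The last two terms are $o(\e m)$. Therefore \eqref{eq:fuglede-lower} yields
\begin{equation}\label{eq:reduction}
\D(P)\geq\Q(p)+c\bigl(\|z\|^2+\|\zeta\|^2+\e m\bigr)-C\e\delta^4 .
\end{equation}

\medskip\noindent\textit{Step 3: the lengths of the arcs.}
By \eqref{eq:excess}, the sum of $\ell_j^5$ over the arcs with $\ell_j\geq2\delta$ is at most $4\E$. Hence $\sum_j\ell_j^7\leq C(\delta^6+\delta^{8/5}\E)$. Since $\|p\|\leq C\delta^2$, \eqref{eq:Pi} gives
\[
|\langle\A p,p\rangle|\leq C\delta^2\bigl(\delta^3+\delta^{4/5}\sqrt\E\bigr)\leq\frac\lambda{1440}\,\E+C\delta^5 .
\]
Comparing \eqref{eq:Qp} and \eqref{eq:reduction} with \eqref{eq:regular}, we find $\E\leq C\delta^5$. So $\kappa\leq C$, and Lemma~\ref{lem:circle} applies. Its error term is at most $\frac{\lambda}{360}\delta^5X+C\delta^6$. Now \eqref{eq:lower} follows from \eqref{eq:excess}, \eqref{eq:Qp} and \eqref{eq:reduction}.
\end{proof}

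\begin{proof}[Proof of \eqref{eq:optimal}]
The class of $\Theta$ modulo $1$ is admissible in \eqref{eq:sigma}. So the lower bound follows from \eqref{eq:lower}.

For the upper bound, fix $\eta>0$ and a function $H$ which attains \eqref{eq:sigma} up to $\eta$. There is a finite set of integers $k$ such that every $N$ satisfies $\nz{N\theta-k\theta}<\eta$ for one of them. For each such $k$, choose a smooth $h_k:\T\to\R$ within distance $\eta$, in $L^1$, of a bounded representative of $H(\varphi)-k\varphi/2\pi$. Then, modulo $1$, the function $N\theta+h_k(\varphi+\omega)-h_k(\varphi)$ is within $C\eta$ in $L^1$ of $H(\varphi+\omega)-H(\varphi)$. We apply Proposition~\ref{prop:upper} to these finitely many functions, and let first $N\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Optimality of the regular polygon}\label{sec:optimality}

Throughout this section we assume \eqref{eq:window}, with $c_*$ small and $N_*$ large. We consider $P\in\PN$ with $\D(P)\leq\D(P_N)$, placed as in Proposition~\ref{prop:lower}, and we show that $P$ is regular. The difference $\beta_5(t)-\beta_5(t_*)$ is comparable to $\nz{t-t_*}^2$. Hence \eqref{eq:regular} and \eqref{eq:lower} give
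\begin{equation}\label{eq:small}
X+\int_\T\nz{t(\varphi)-t_*}^2\dd\varphi+\delta^{-5}\bigl(\|w-p\|^2+\|\zeta\|^2+\e m\bigr)\leq Cc_*^2\,\delta^{1/2}.
\end{equation}
In particular $\kappa_j=1+o(1)$, uniformly in $j$.

\begin{lemma}\label{lem:convex}
The polygon $P$ is convex, $m=0$, and each $P\cap\Sigma_{I_j}$ is a triangle. Denote its area by $\frac12\ell_j+\delta^3\mu_j$ and the direction of the outer normal to its base by $\gamma_j+\delta\tau_j$. Then $\mu_j,\tau_j=o(1)$, uniformly in $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:small} and the Cauchy--Schwarz inequality,
\[
|(P\cap\Sigma_{I_j})\triangle\Delta_{I_j}|\leq m+\int_{I_j}\bigl(\zeta+|w-p|\bigr)+C\delta^5\leq C\delta^{13/4}.
\]
Lemma~\ref{lem:side} with $\eta=C\delta^{9/4}$ provides a side $S_j$ of $P$ crossing $\Sigma_{I_j}$. Its line $L_j$ has normal direction $\gamma_j+o(\delta)$ and distance $1-\delta^2/24+o(\delta^2)$ from the origin. These $N$ sides are distinct, so they are all the sides of $P$.

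The lines $L_j$ bound a convex $N$-gon $P^*$, whose edge on $L_j$ spans the directions from $\varphi_j+o(\delta)$ to $\varphi_{j+1}+o(\delta)$. The side $S_j$ meets the relative interior of this edge. Its endpoints lie on other lines $L_k$, and hence not in that relative interior. So $S_j$ contains the edge, and $\partial P^*\subset\partial P$. As $P$ is simple, $P=P^*$. The directions of its vertices are then exactly the $\varphi_j$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:lock}
Let $n:=\lfloor N\theta\rfloor$ and $\bar t:=N\theta-n$, and define $t_j$ by $\varphi_j+\omega=\varphi_{j+n}+\delta t_j$. Then $\sum_j(t_j-\bar t)=0$ and $|t_j-t_*|\leq Cc_*+o(1)$ for all $j$.
\end{lemma}

\begin{proof}
The identity follows from $\sum_j(\varphi_{j+n}-\varphi_j)=2\pi n$. Let $d(\varphi):=\nz{t(\varphi)-t_*}$. Since $\delta t'=1/\kappa_+-1/\kappa$, we have $\|d'\|^2\leq CX/\delta$. By \eqref{eq:small},
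\[
\max d^2\leq\tfrac1{2\pi}\|d\|^2+2\|d\|\,\|d'\|\leq Cc_*^2 .
\]
The function $t$ is continuous and has mean $N\theta$. It therefore stays within $Cc_*$ of $n+t_*$. It follows that $\varphi_j+\omega\in I_{j+n}$ and $t_j=\kappa_{j+n}(t(\varphi_j)-n)$.
\end{proof}

The expansion \eqref{eq:lower} is too crude to separate $P$ from $P_N$. We therefore return to the exact identity \eqref{eq:identity}. Set $\xi_j:=(\kappa_j,\mu_j,\tau_j)$ and $\xi^0:=(1,0,0)$.

\begin{proposition}\label{prop:local}
One has $\D(P)-\D(P_N)\geq c\,\delta^5\sum_j|\xi_j-\xi^0|^2$.
\end{proposition}

\begin{proof}
\textit{Step 1: an exact formula.}
For $0<x<\kappa_j$ we have $w(\varphi_j+\delta x)=\delta^2Y(x;\xi_j,\delta)$, where $Y$ is defined by
\[
1+2\delta^2Y(x;\xi,\delta)=\frac{(\kappa+2\delta^2\mu)\sec^2\bigl(\delta(x-\frac\kappa2-\tau)\bigr)}{\int_0^\kappa\sec^2\bigl(\delta(x'-\frac\kappa2-\tau)\bigr)\dd x'} .
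\]
Thus $Y$ is smooth in all its arguments up to $\delta=0$, and
\[
Y(x;\xi,0)=\tfrac12\bigl(x-\tfrac\kappa2\bigr)^2-\tfrac{\kappa^2}{24}+\tfrac\mu\kappa-\tau\bigl(x-\tfrac\kappa2\bigr).
\]
Let $f_j$ be the restriction of $f$ to $\Sigma_{I_j}$. By \eqref{eq:V}, $\int f_jV=\delta^5F(\xi_j,\delta)$, where $F$ is smooth and
\begin{equation}\label{eq:F}
F(\xi,0)=\lambda\Bigl(\frac{\kappa^5}{720}+\frac{\mu^2}\kappa+\frac{\tau^2\kappa^3}{12}\Bigr).
\end{equation}

Next we compute the interaction of $f_j$ and $f_k$, with $|j-k|$ denoting the cyclic distance. In \eqref{eq:Omega} we have $\Omega=\omega+O(\delta^2)$, and by Lemma~\ref{lem:lock} the $t_j$ stay away from $0$ and $1$. Hence the interaction equals $\int f_j\int f_k=\delta^6\mu_j\mu_k$ if $|j-k|<n$, and it vanishes if $|j-k|>n+1$.

For $k=j+n$ and $k=j+n+1$ we write $\varphi=\varphi_j+\delta x$, $\varphi'=\varphi_{j+n}+\delta y$, $s=\alpha w(\varphi)$ and $s'=\alpha'w(\varphi')$, with $\alpha,\alpha'\in[0,1]$. Each of the two interactions becomes $\delta^6$ times an average over $(\alpha,\alpha')$ of the integral of a smooth function of $(x,y)$. The domain of integration is the part of a rectangle where $y-x<t_j+\delta\Gamma$, and $\Gamma$ is smooth in all the variables and parameters. At the corners of these rectangles $y-x$ is close to an integer. So the line $y-x=t_j$ avoids the corners, and it is transversal to the edges. By the implicit function theorem, the sum of the two interactions is $\delta^6G(\xi_j,\xi_{j+n},\xi_{j+n+1},t_j,\delta)$, where $G$ is smooth near $(\xi^0,\xi^0,\xi^0,t_*,0)$. Moreover
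\begin{equation}\label{eq:G}
G(\xi^0,\xi^0,\xi^0,t,0)=\frac1{12}\int_0^1\beta_2(x)\beta_3(x+t)\dd x=-\frac{\beta_5(t)}{120}.
\end{equation}
Altogether,
\begin{equation}\label{eq:exact}
\D(P)=\delta^5\sum_jF(\xi_j,\delta)-\delta^6\sum_{|j-k|<n}\mu_j\mu_k-2\delta^6\sum_jG(\xi_j,\xi_{j+n},\xi_{j+n+1},t_j,\delta).
\end{equation}
The same formula holds for any union of $N$ triangles with area $\pi$ whose parameters lie in this range, even if the bases do not match at the rays.

\medskip\noindent\textit{Step 2: Taylor expansion.}
We regard the $\xi_j$ and $t_j$ in \eqref{eq:exact} as independent variables and expand at $\xi_j=\xi^0$, $t_j=\bar t$, where the value is $\D(P_N)$. By cyclic symmetry the linear term is a combination of
\[
\sum_j(\kappa_j-1),\qquad\sum_j\mu_j,\qquad\sum_j(t_j-\bar t),\qquad\sum_j\tau_j .
\]
The first three sums vanish. The coefficient of the fourth vanishes as well: the two unions of triangles with $\xi_j\equiv(1,0,\tau)$ and $\xi_j\equiv(1,0,-\tau)$ are mirror images.

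Since $\beta_5''(t_*)>0$, \eqref{eq:G} shows that $-\partial_t^2G\geq c$ in the relevant region, if $c_*$ is small. By Young's inequality the second order remainder of the last term in \eqref{eq:exact} is at least $-C\delta^6\sum_j|\xi_j-\xi^0|^2$. Using \eqref{eq:F} and Lemma~\ref{lem:convex}, we obtain
\begin{equation}\label{eq:taylor}
\begin{split}
\frac{\D(P)-\D(P_N)}{\delta^5}\geq{}&\lambda\sum_j\Bigl(\frac{(\kappa_j-1)^2}{72}+\mu_j^2+\frac{\tau_j^2}{12}\Bigr)\\
&-\delta\sum_{|j-k|<n}\mu_j\mu_k-o(1)\sum_j|\xi_j-\xi^0|^2 .
\end{split}
\end{equation}

\medskip\noindent\textit{Step 3: the circulant term.}
The eigenvalue of the form $\delta\sum_{|j-k|<n}\mu_j\mu_k$ at the frequency $l$, $1\leq|l|\leq N/2$, is
\[
\delta\,\frac{\sin((n-\frac12)l\delta)}{\sin(l\delta/2)} .
\]
It is bounded by $\pi/|l|$, and for fixed $l$ it tends to $2\sin(l\omega)/l$. So it is at most $\lambda-c$ for $|l|\geq2$ and $N$ large. The frequency $0$ is absent, because $\sum_j\mu_j=0$.

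For $l=\pm1$ we use that the barycenter of $P$ is the origin. In complex notation,
\[
0=\sum_j\int xf_j(x)\dd x=\delta^3\sum_je^{i\gamma_j}\bigl(\mu_j+\delta M(\xi_j,\delta)\bigr)
\]
with $M$ smooth. The identity $\sum_je^{i\gamma_j}\sin(\ell_j/2)=0$ gives $|\sum_je^{i\gamma_j}|\leq C\sum_j|\kappa_j-1|$. Hence $|\sum_j\mu_je^{i\gamma_j}|\leq C\delta\sum_j|\xi_j-\xi^0|$. Since $\gamma_j=\gamma_0+j\delta+o(1)$ uniformly in $j$, we conclude that
\[
\frac1N\Bigl|\sum_j\mu_je^{ij\delta}\Bigr|^2=o(1)\sum_j|\xi_j-\xi^0|^2 .
\]
The circulant term in \eqref{eq:taylor} is therefore at most $(\lambda-c)\sum_j\mu_j^2+o(1)\sum_j|\xi_j-\xi^0|^2$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansions \eqref{eq:regular} and \eqref{eq:optimal} were obtained in Section~\ref{sec:energy}. Under \eqref{eq:window}, Proposition~\ref{prop:local} shows that every $P\in\PN$ with $\D(P)\leq\D(P_N)$ has $\xi_j=\xi^0$ for all $j$. Such a polygon is regular.
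\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:regular} and \eqref{eq:optimal}, $\beta_5(N\theta)\to\sigma(\theta)$ as $N\to\infty$ with $(N,r)\in\mathcal S$.

If $\theta$ is irrational, this means that $\nz{N\theta-t_*}\to0$. The density is then zero, by the equidistribution of $N\theta$ modulo $1$. On the other hand $\nz{N\theta-t_*}<3/N$ for infinitely many $N$ by \cite[Theorem~440]{HW}, and \eqref{eq:window} holds for the large ones.

If $\theta$ has denominator $q$, then $\beta_5(N\theta)=\min_k\beta_5(k/q)$ for all large $N$ with $(N,r)\in\mathcal S$. This proves (2), because $\beta_5$ takes each value at most twice on $\R/\Z$.

The sets in (3) are closed in $(0,2)$, since $\J_r(P)$ is continuous in $r$. Fix $\eta>0$. By (1) and dominated convergence, the measure of the set of $\theta\in(0,\frac12)$ with $(N,r)\in\mathcal S$ and $\nz{N\theta-t_*}\geq\eta$ tends to zero. The values of $\theta$ with $\nz{N\theta-t_*}<\eta$ have measure at most $2\eta$. As $r=2\sin\pi\theta$, the first claim in (3) follows. The second follows from \eqref{eq:window}, applied with $\theta\in(t_*+\Z)/N$.
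\end{proof}

\appendix
\section{Explicit estimates for an odd number of sides}\label{sec:appendix}

Here we complete the proof of Theorem~\ref{thm:odd}, in the notation of Section~\ref{sec:instability}.

\begin{lemma}\label{lem:appendix}
If $N\geq7$ is odd and $r=2\cos\frac\pi{2N}$, then \eqref{eq:unstable} holds.
\end{lemma}

\begin{proof}
Set $a:=\frac\pi{2N}$, $\varrho:=\cos2a$ and $k:=\frac{N-1}2$, so that $\delta=4a$ and $b=\tan2a$. Since $d_0\leq2b<r$, we have $Z_0=0$. It suffices to prove that $Z_1+\dots+Z_k>0$.

\medskip\noindent\textit{Step 1: the terms with $j<k$.}
Let $1\leq j<k$. If $u\leq0$, then \eqref{eq:dist} gives $d_j\leq2\cos3a/\cos2a<r$. If $0<u\leq1$, then $\Lambda_j>0$, because the affine function $\Lambda_j/u$ equals $\cot\delta\,\sin j\delta>0$ at $u=0$ and $\sin((j+1)\delta)/\sin\delta>0$ at $u=1$. Hence $Z_j\geq0$.

For $j=k-1$ we have $j\delta=\pi-6a$, and
\[
\frac{\Lambda_{k-1}}\varrho=u\Bigl(\frac1{2\varrho^2}+(4\varrho^2-3)(1-u)\Bigr).
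\]
The region of integration contains the points with $\cos3a+bu\sin3a\geq\cos a$. This condition reads $u\geq1-\eta$, where $\eta:=1/(1+2\varrho)$. Therefore
\begin{equation}\label{eq:gain}
\frac{Z_{k-1}}\varrho\geq\eta^2\biggl[\frac1{2\varrho^2}\Bigl(1-\frac{2\eta}3\Bigr)+(4\varrho^2-3)\Bigl(\frac{2\eta}3-\frac{\eta^2}2\Bigr)\biggr].
\end{equation}

\medskip\noindent\textit{Step 2: the term $j=k$.}
Now $j\delta=\pi-2a$, and $\Lambda_k/\varrho=u\bigl(\frac{1-b^2}2-u\bigr)$. With $\tau:=\tan^2a<0.053$, the condition $d_k\geq r$ reads
\[
v^2+(1-\tau)u+\tau u^2\geq0 .
\]
It holds on the whole of $\Diamond\cap\{u\geq0\}$, and this half contributes $-b^2/6$ to $Z_k/\varrho$.

For $u=-y<0$ the condition gives $(1-y)^2\geq v^2\geq(1-\tau-\tau y)\,y$. This forces first $y<\frac12$, then $v^2\geq0.9\,y$, and finally $y\leq0.4$. Hence
\begin{equation}\label{eq:loss}
\begin{split}
-\frac{Z_k}\varrho&\leq\frac{b^2}6+\int_0^{0.4}2\bigl(1-y-\sqrt{0.9\,y}\bigr)\Bigl(\frac{1-b^2}2\,y+y^2\Bigr)\dd y\\
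&=\frac{b^2}6+\frac{38}{1875}(1-b^2)+\frac{104}{13125}\leq0.0282+0.147\,b^2 .
\end{split}
\end{equation}

\medskip\noindent\textit{Step 3: comparison.}
If $N=7$, then $\varrho=0.90096\ldots$, $\eta=0.35689\ldots$ and $b^2<0.232$. The right-hand side of \eqref{eq:gain} exceeds $0.065$, while that of \eqref{eq:loss} is less than $0.063$.

If $N\geq9$, then $\frac13\leq\eta\leq0.35$, $4\varrho^2-3>0.53$ and $b^2<0.133$. The right-hand side of \eqref{eq:gain} exceeds $\frac19\bigl(0.38+\frac{0.53}6\bigr)>0.052$, while that of \eqref{eq:loss} is less than $0.048$.

In both cases $Z_{k-1}+Z_k>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF24} B.~Bogosel, D.~Bucur and I.~Fragal\`a, \emph{The nonlocal isoperimetric problem for polygons: Hardy--Littlewood and Riesz inequalities}, Math. Ann. 389 (2024).

\bibitem{BBF26} B.~Bogosel, D.~Bucur and I.~Fragal\`a, \emph{Proof of the polygonal Saint-Venant inequality conjectured by P\'olya--Szeg\"o}, arXiv:2611.24573 (2026).

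\bibitem{BCT22} M.~Bonacini, R.~Cristoferi and I.~Topaloglu, \emph{Riesz-type inequalities and overdetermined problems for triangles and quadrilaterals}, J. Geom. Anal. 32 (2022).

\bibitem{BCT24} M.~Bonacini, R.~Cristoferi and I.~Topaloglu, \emph{Stability of the ball for attractive-repulsive energies}, SIAM J. Math. Anal. 56 (2024), 588--615.

\bibitem{CGHL26} Z.~Cheng, C.~Gui, Y.~Hu and Q.~Li, \emph{The P\'olya--Szeg\H{o} conjecture for convex polygons with many sides}, arXiv:2609.18500 (2026).

\bibitem{Chr17} M.~Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007 (2017).

\bibitem{FL19} R.~L.~Frank and E.~H.~Lieb, \emph{A note on a theorem of M.~Christ}, arXiv:1909.04598 (2019).

\bibitem{FL21} R.~L.~Frank and E.~H.~Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021).

\bibitem{Fug89} B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

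\bibitem{FP20} N.~Fusco and A.~Pratelli, \emph{Sharp stability for the Riesz potential}, ESAIM Control Optim. Calc. Var. 26 (2020).

\bibitem{HW} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{Li26} Y.~Li, \emph{A proof of the polygonal Faber--Krahn inequality}, arXiv:2611.27968 (2026).

\bibitem{Rei22} K.~Reinhardt, \emph{Extremale Polygone gegebenen Durchmessers}, Jahresber. Deutsch. Math.-Verein. 31 (1922), 251--270.

\bibitem{Wang26} H.~Wang, \emph{The P\'olya--Szeg\H{o} inequalities for polygons}, arXiv:2611.22305 (2026).

\end{thebibliography}

\end{document}
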